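\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bundles on exceptional curves]{Stable bundles of rank 2 on exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead showed that a curve of Clifford dimension $r\ge4$ and genus $4r-2$ carries a stable bundle of rank 2 with four sections and degree at most $4r-3$. We lower this bound to $\frac{10}3r+2$, so that Mercat's conjecture fails on all these curves by an amount linear in $r$. We compute the rank 2 Clifford index of the examples of Eisenbud, Lange, Martens and Schreyer. For large $r$, we show that no curve satisfying an explicit open condition exceeds this value by more than $4$.
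\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth projective curve of genus $g\ge4$. The Clifford index of a vector bundle $E$ of rank $n$ and degree $d_E$ on $C$ is
$$
\gamma(E):=\frac1n\bigl(d_E-2(h^0(E)-n)\bigr).
$$
Following Lange and Newstead \cite{cl}, put
$$
\gamma_n':=\min\left\{\gamma(E)\;\left|\;
\begin{array}{c}E\ \mbox{semistable of rank}\ n,\\ h^0(E)\ge2n,\ d_E\le n(g-1)\end{array}\right.\right\}.
$$
Then $\gamma_1:=\gamma_1'$ is the usual Clifford index of $C$. One always has $\gamma_2'\le\gamma_1$, and Mercat's conjecture in rank $2$ is equivalent to equality. The conjecture holds for general curves \cite{bf}. On the other hand, there are curves on special K3 surfaces for which $\gamma_1-\gamma_2'$ is arbitrarily large \cite{fo,ln2}.

The {\em Clifford dimension} of $C$ is the least value of $h^0(L)-1$ for a line bundle $L$ computing $\gamma_1$. Curves of Clifford dimension $r\ge3$ are called {\em exceptional}. Eisenbud, Lange, Martens and Schreyer \cite{elms} constructed such curves of genus $4r-2$ for every $r$, and conjectured that no other genus occurs. A curve of Clifford dimension $r$ and genus $4r-2$ has $\gamma_1=2r-3$, computed by a line bundle $H$ of degree $4r-3$ which embeds it in $\PP^r$. For $r\ge4$, Lange and Newstead \cite[Theorem 1.1]{ln} found on every such curve a stable bundle of rank $2$ with $h^0\ge4$ and degree at most $4r-3$. This gives $\gamma_1-\gamma_2'\ge\frac12$, and we know of no later improvement.

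The aim of this paper is to find out how large the difference really is. Our first result, proved in Section \ref{exc}, has the same hypotheses as the theorem of Lange and Newstead and improves it for every $r\ge6$.

\begin{theorem}\label{thmA}
Every curve of Clifford dimension $r\ge4$ and genus $4r-2$ carries a stable bundle $E$ of rank $2$ with $h^0(E)\ge4$ and
$$
d_E\le\min\left\{\left\lceil\frac{7r}2\right\rceil-1,\ \left\lfloor\frac{10r}3\right\rfloor+2\right\}.
$$
In particular $\gamma_2'\le\frac{5r}3-1$ and $\gamma_1-\gamma_2'\ge\frac r3-2$.
\end{theorem}

As in \cite{ln} and \cite{gmn}, the bundle comes from a quadric of small rank containing $C$. We lower its degree by making the vertex of the quadric meet $C$ many times, using a positivity argument of Fulton, Harris and Lazarsfeld \cite{fhl}.

In Section \ref{surf} we construct bundles from surfaces containing $C$, and in Section \ref{k3} we turn to the examples of \cite[Theorem 4.3]{elms} (see also \cite{k}). Let $X\subset\PP^r$ be a K3 surface of degree $2r-2$ whose Picard group is generated by a hyperplane section $D$ and a line $\Gamma$. The smooth curves in $|2D+\Gamma|$ have Clifford dimension $r$ and genus $4r-2$; we call them {\em ELMS curves}.

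\begin{theorem}\label{thmB}
An ELMS curve of Clifford dimension $r\ge4$ has
$$
\gamma_2'=2r-\frac32-\left\lfloor\frac r2\right\rfloor.
$$
In particular, every semistable bundle of rank $2$ on it with $h^0\ge4$ has degree at least $3r+1$.
\end{theorem}

Thus no upper bound for $\gamma_2'$ can have leading term smaller than $\frac32r$. We reach this leading term under the following open condition on $C\subset\PP^r$.
\begin{itemize}
\item[(S)] There is an $(r-3)$-plane spanned by $r-2$ points of $C$ which lies on no quadric containing $C$.
\end{itemize}
The condition says that a certain square matrix is invertible. It holds for general ELMS curves, and whenever one of the $(2r-3)$-secant $(r-2)$-planes of $C$ meets $C$ in points in general position (Remark \ref{remS}).

\begin{theorem}\label{thmC}
There is an integer $r_0$ with the following property. Let $C$ be a curve of Clifford dimension $r\ge r_0$ and genus $4r-2$ satisfying {\em (S)}. Then
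\begin{enumerate}
\item $C$ lies on an irreducible surface of degree at most $2r$ in $\PP^r$;
\item $C$ carries a stable bundle $E$ of rank $2$ with $\det E\simeq H$ and $h^0(E)\ge\frac r2-2$.
\end{enumerate}
In particular $\gamma_2'\le\frac{3r+5}2$.
\end{theorem}

By Theorem \ref{thmB}, this bound is within $4$ of the best possible. The proof occupies Sections \ref{proj} and \ref{petri}. It combines Petri's analysis of the quadrics through a canonical curve (see \cite[Chapter III, \S3]{acgh} and \cite{s}) with an identity obtained from the residue theorem. We have not been able to remove (S), and the proof gives no explicit value of $r_0$. Without (S), our results place the optimal coefficient of $r$ in the bound for $\gamma_2'$ between $\frac32$ and $\frac53$.

From now on the ground field is $\CC$, and $C$ is a curve of Clifford dimension $r\ge4$ and genus $g=4r-2$ with canonical bundle $K$.

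\section{Preliminaries}\label{prelim}

We use the following facts from \cite{elms} (see \cite[Section 4]{ln}). The line bundle $H$ is very ample, and
\begin{equation}\label{eqgon}
d_H=4r-3,\quad h^0(H)=r+1,\quad d_L\ge2r\ \mbox{ whenever }\ h^0(L)\ge2.
\end{equation}
Write $V=H^0(H)$, and $V(-Z)=H^0(H(-Z))$ for an effective divisor $Z$. Let $I\subset S^2V$ be the space of quadrics containing $C$. Both lemmas below are essentially known (see \cite{elms,gmn,ln}).

\begin{lem}\label{lemrank}
Every non-zero element of $I$ has rank at least $5$. Moreover $\dim I=\binom{r-2}2$ and $H^2\simeq K$.
\end{lem}

\begin{proof}
A quadric of rank $\le4$ would give two pencils on $C$ whose degrees add up to at most $4r-3$, contrary to \eqref{eqgon}. The quadrics of rank $\le4$ have codimension $\binom{r-2}2$ in $S^2V$, so $\dim I\le\binom{r-2}2=\dim S^2V-g$. Hence $h^0(H^2)\ge g$. As $H^2$ has degree $2g-2$, both assertions follow.
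\end{proof}

\begin{lem}\label{lemquad}
Let $Z$ be an effective divisor of degree $k$, and suppose that $I\cap S^2V(-Z)$ contains a non-zero quadric $q$ of rank $\le6$. Then there is a stable bundle $E$ of rank $2$ with $h^0(E)\ge4$ and $d_E\le4r-3-k$.
\end{lem}

\begin{proof}
Write $q=v_{12}v_{34}-v_{13}v_{24}+v_{14}v_{23}$ with $v_{ij}\in V(-Z)$. The $v_{ij}$ are the Pl\"ucker coordinates of a morphism from $C$ to the Grassmannian $G(2,4)$. This gives a rank $2$ quotient $E$ of $\CC^4\otimes\cO_C$ with $\det E\subset H(-Z)$.

No $2$-dimensional subspace of $\CC^4$ maps into a line subbundle of $E$. Otherwise we could arrange $v_{12}=0$ by a change of basis, and $q$ would have rank $\le4$. It follows that $\CC^4$ injects into $H^0(E)$ and that each quotient line bundle of $E$ has $h^0\ge3$. By \eqref{eqgon} such a quotient has degree at least $2r>d_E/2$, so $E$ is stable.
\end{proof}

\section{Arbitrary exceptional curves of genus $4r-2$}\label{exc}

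For $0\le k\le r-5$, let $C_k$ be the $k$-th symmetric product of $C$. Let $T_k\subset C_k$ be the set of divisors satisfying the hypothesis of Lemma \ref{lemquad}.

\begin{lem}\label{lemdim}
The set $T_k$ is closed. If $2k\le r-4$, then $T_k=C_k$. Otherwise every component of $T_k$ has dimension at least $2r-8-3k$.
\end{lem}

\begin{proof}
Put $m=g-2k$ and consider the affine space of pairs of linear maps
$$
\alpha:V\ra\CC^k,\qquad\beta:S^2V\ra\CC^m.
$$
Let $\Theta$ be the set of pairs for which $\beta$ kills a non-zero element of rank $\le6$ of $S^2\ker\alpha$. The quadruples $(U,[q],\alpha,\beta)$ with
$$
U\in G(6,V),\quad0\ne q\in S^2U,\quad\alpha(U)=0,\quad\beta(q)=0
$$
form a vector bundle over the irreducible projective variety of pairs $(U,[q])$. Since $\dim\ker\alpha\ge6$, this bundle maps onto $\Theta$. So $\Theta$ is closed and irreducible.

When $\alpha$ is surjective, the quadrics of rank $\le6$ in $S^2\ker\alpha$ form a projective variety of dimension $n=6(r+1-k)-16$. The $m$-tuples of linear forms with a common zero on such a variety have codimension $\max\{0,m-n\}$. Therefore
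$$
\operatorname{codim}\Theta=\max\{0,4k-2r+8\}.
$$

By \eqref{eqgon}, $h^0(K(-2Z))=m$ for every $Z\in C_k$. Locally on $C_k$ we can thus choose a family of maps $\alpha_Z:V\ra\CC^k$ with kernel $V(-Z)$, and a map $H^0(K)\ra\CC^m$ which is bijective on each $H^0(K(-2Z))$. Let $\beta$ be the composite of the latter with $S^2V\ra H^0(K)$. Since $S^2V(-Z)$ maps into $H^0(K(-2Z))$, the set $T_k$ is locally the inverse image of $\Theta$ under $Z\mapsto(\alpha_Z,\beta)$. The lemma follows.
\end{proof}

The next proof adapts the method of \cite{fhl}.

\begin{lem}\label{lemstep}
If $k\le r-6$ and $\dim T_k\ge6$, then $T_{k+1}$ is non-empty.
\end{lem}

\begin{proof}
The triples $(Z,U,[q])$ with $U\subset V(-Z)$ of dimension $6$ and $0\ne q\in I\cap S^2U$ form a projective scheme which maps onto $T_k$. Choose in it an irreducible subvariety $Y$ of dimension $6$ which is generically finite over its image in $T_k$. By \eqref{eqgon}, the map $f:Y\ra\Pic^{4r-3-k}(C)$ given by $H(-Z)$ is generically finite onto its image.

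Fix $p\in C$, a Poincar\'e bundle $\mathcal P$ which is trivial over $p$, and an effective divisor $B$ of large degree not containing $p$. Let $\mathcal E$ be the direct image of $\mathcal P(B)$ on the Picard variety. Then $\mathcal E^*$ is an ample vector bundle \cite[Chapter VII, \S2]{acgh}. After a twist by a line bundle on $Y$, the spaces $U$ form a subbundle $\mathcal U$ of $f^*\mathcal E$, and evaluation at $p$ is a section of $\mathcal U^*$.

Choose an ample $\mathbb Q$-divisor class $\theta$ so small that $\mathcal E^*\langle-\theta\rangle$ is nef. Then $\mathcal U^*\langle-f^*\theta\rangle$ is nef. Nef $\mathbb Q$-twisted bundles have non-negative Chern classes \cite[Theorem 8.2.1]{laz2}, so
$$
c_6(\mathcal U^*)=\sum_{i=0}^6c_i\bigl(\mathcal U^*\langle-f^*\theta\rangle\bigr)\,(f^*\theta)^{6-i}\ge(f^*\theta)^6>0.
$$
Our section therefore vanishes at some point $(Z,U,[q])$. There $U\subset V(-Z-p)$, so $Z+p\in T_{k+1}$.
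\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $r=4$, apply Lemma \ref{lemquad} with $Z=0$. For $r\ge5$, put
$$
k_0=\max\left\{\left\lfloor\frac{r-4}2\right\rfloor,\ \left\lfloor\frac{2r-13}3\right\rfloor\right\}\le r-5.
$$
The minimum in the theorem equals $4r-3-k_0$, so by Lemma \ref{lemquad} it is enough to show that $T_{k_0}\ne\emptyset$.

We have $T_0\ne\emptyset$. Suppose that $T_k\ne\emptyset$ for some $k<k_0$. If $2(k+1)\le r-4$, then $T_{k+1}\ne\emptyset$ by Lemma \ref{lemdim}. Otherwise $3(k+1)\le2r-13$, and so
$$
3k+16\le2r\le4k+10.
$$
Hence $k\ge6$ and $2r-8-3k\ge8$. Lemma \ref{lemdim} gives $\dim T_k\ge6$, and $T_{k+1}\ne\emptyset$ by Lemma \ref{lemstep}.
\end{proof}

\section{Curves on surfaces of small degree}\label{surf}

Suppose that $C$ lies on an irreducible surface in $\PP^r$ which is smooth at some point of $C$. Let $X$ be the minimal resolution of this surface. We regard $C$ as a curve on $X$, and write $H$ also for the hyperplane bundle of $X$. A general $t\in V$ cuts out a smooth irreducible curve $D$ on $X$ and a reduced divisor $\Delta=D\cap C$ on $C$. Let $V_D\subset H^0(H|_D)$ be the image of $V$; it has dimension $r$.

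When $X$ is a K3 surface, the following construction amounts to restricting a Lazarsfeld--Mukai bundle to $C$, as in \cite{fo}.

\begin{lem}\label{lempencil}
Let $A$ be a non-trivial line bundle on $D$ generated by two sections $a,a'$. Suppose that
$$
M:=\{u\in H^0(H|_D\otimes A^*)\;|\;au,\,a'u\in V_D\}
$$
has dimension $s\ge1$. Then $C$ carries a stable bundle $E$ of rank $2$ with $\det E\simeq H$ and $h^0(E)\ge s+2$.
\end{lem}

\begin{proof}
Define $E$ by the exact sequence on $C$
$$
0\ra E\ra H\oplus H\ra(H\otimes A)|_\Delta\ra0,
$$
in which $(v,v')$ maps to $a'v-av'$. Then $\det E\simeq H^2(-\Delta)\simeq H$. The pairs $(t,0)$, $(0,t)$ and the lifts to $V\oplus V$ of the pairs $(au,a'u)$, $u\in M$, are sections of $E$. So $h^0(E)\ge s+2$.

If $E$ is not stable, it has a quotient line bundle $L$ of degree $\le2r-2$, and $h^0(L)\le1$ by \eqref{eqgon}. Some non-zero section $(\lambda t,\mu t)$ then maps to zero in $L$. So $L$ is the image of the map $E\ra H$ given by $(v,v')\mapsto\mu v-\lambda v'$. This image has two independent sections, namely $t$ and a lift of $(\mu a-\lambda a')u$ for $0\ne u\in M$. This is a contradiction.
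\end{proof}

\begin{prop}\label{propsurf}
If $r\ge12$ and the surface has degree $e\le2r$, then $C$ carries a stable bundle $E$ of rank $2$ with $\det E\simeq H$ and $h^0(E)\ge\frac r2-2$. Consequently $\gamma_2'\le\frac{3r+5}2$.
\end{prop}

\begin{proof}
Since $H\cdot(H-C)<0$, we have $H^0(X,H)=V$. Let $\pi$ be the genus of $D$, and write $h^0(H|_D)=r+c$ and $\rho=h^1(\cO_X)$. Then $0\le c\le\rho$. Castelnuovo's bound gives $\pi\le r+4$ if $c=0$ and $\pi\le r+1$ if $c=1$. If $c\ge2$, then $H|_D$ is non-special by Clifford's theorem, so
$$
\pi=e+1-r-c\le r+1-c.
$$

Suppose that $c\ge5$. Then $K_X\cdot H=e-2r-2c<0$. So there is a morphism $f$ from $X$ onto a curve $T$ of genus $\rho\ge5$ with general fibre $\PP^1$. Let $\ell$ be the degree of $H$ on a fibre. The Hurwitz formula for $D\ra T$ gives $\ell(\rho-1)\le\pi-1\le r-5$. Since $(\ell-1)(\rho-5)\ge0$, we obtain
$$
\frac{(\ell+1)(\rho+3)}2\le\ell(\rho-1)+4\le r-1.
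$$
Now $T$ has a pencil $A_T$ of degree at most $\frac{\rho+3}2$, and a general fibre of $f$ imposes at most $\ell+1$ conditions on $V$. Hence $h^0(H\otimes f^*A_T^*)\ge2$. The surface therefore lies on a quadric of rank $\le4$, contrary to Lemma \ref{lemrank}.

Thus $c\le4$, and in every case $\pi+2c\le r+5$. Apply Lemma \ref{lempencil} to a base-point-free pencil $A$ on $D$ of degree at most $\frac{\pi+3}2$. We have
$$
s\ge h^0(H|_D\otimes A^*)-2c\ge r-c-\frac{\pi+3}2\ge\frac r2-4\ge2.
$$
So $h^0(E)\ge s+2\ge4$ and $\gamma(E)\le\frac{4r-3}2-s\le\frac{3r+5}2$.
\end{proof}

\section{ELMS curves}\label{k3}

Let $C\in|2D+\Gamma|$ be an ELMS curve on the K3 surface $X$, and put $d=4r-3$. Then
$$
C\cdot D=d,\qquad C\cdot\Gamma=0,\qquad C^2=2d.
$$
The lower bound in Theorem \ref{thmB} uses Lazarsfeld's construction \cite{laz1}. It was applied to Clifford indices of higher rank in \cite{bf}; see \cite{fl} for a related method.

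\begin{proof}[Proof of Theorem \ref{thmB}]
A general $D$ is a canonical curve of genus $r$. A pencil $A$ of minimal degree on $D$ has $h^0(K_D\otimes A^*)\ge\lfloor\frac r2\rfloor$. So Lemma \ref{lempencil} gives
\begin{equation}\label{equp}
\gamma_2'\le\frac d2-\left\lfloor\frac r2\right\rfloor<\gamma_1.
\end{equation}
Suppose that the first inequality is strict, and let $E$ compute $\gamma_2'$. Since $\gamma_2'<\gamma_1$, we know from \cite[Lemma 2.1 and Proposition 8.2]{ln} that $E$ is stable and generated, with $h^0(E)=s+2$ and $2\le s\le\gamma_2'-\frac{\gamma_1}2$. In particular $s\le\frac r2$.

Define a vector bundle $F$ on $X$ by
$$
0\ra F^*\ra H^0(E)\otimes\cO_X\ra E\ra0.
$$
It has rank $s+2\le r$ and $c_1(F)=2C$. Moreover
\begin{equation}\label{eqchi}
\chi(F)=2h^0(E)-\chi(E)=2d+4-2\gamma(E).
\end{equation}
We define the degree of a sheaf on $X$ to be the integer $\frac1d\,c_1\cdot C$, and use the corresponding notion of slope stability.

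We claim that all non-zero subsheaves of $F^*$ and of $F(-C)$ have negative degree. The sheaf $F(-C)$ consists of the local sections of $H^0(E)^*\otimes\cO_X$ whose restriction to $C$ lies in $E^*$, and $h^0(E^*)=0$. So each of $F^*$ and $F(-C)$ is a subsheaf of a trivial bundle which, near $C$, contains no non-zero constant section. If the claim fails, one of them has a saturated stable subsheaf $G$ of degree $\ge0$. A non-zero projection $G\ra\cO_X$ is injective by stability, so $G\simeq\cO_X(-m\Gamma)$ with $m\ge0$. The inclusion of $G$ in the trivial bundle is then a constant vector times the equation of $m\Gamma$. As $\Gamma$ does not meet $C$, this is a contradiction.

Now filter $F$ by saturated subsheaves so that the successive quotients $F_1\subset F$, $F_2,\ldots$ are stable with non-increasing slopes. Let $F_i$ have rank $n_i$ and degree $a_i$. By the claim,
$$
a_i\ge1,\qquad\sum a_i=4,\qquad a_1<2n_1.
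$$
Each $F_i$ is simple, so $\chi(F_i,F_i)\le2$. By Riemann--Roch and the Hodge index theorem this gives
\begin{equation}\label{eqmukai}
n_i\bigl(\chi(F_i)-n_i\bigr)\le\frac{c_1(F_i)^2}2+1\le\left\lfloor\frac{a_i^2d}4\right\rfloor+1\le a_i^2r.
\end{equation}

If $a_1\le n_1$, then $a_i\le n_i\le r$ for all $i$. Hence $\chi(F_i)\le n_i+a_i^2r/n_i\le a_i(r+1)$, and $\chi(F)\le4r+4$.

If $a_1>n_1$, then $a_1\ne4$, because $F$ has rank at least $4$. So $(n_1,a_1)=(2,3)$, and there is just one other quotient, with $(n_2,a_2)=(s,1)$. From \eqref{eqmukai} and $2\le s\le\frac r2$ we get
$$
\chi(F_1)\le2+\left\lfloor\frac{9r-6}2\right\rfloor,\qquad
\chi(F_2)\le s+\left\lfloor\frac rs\right\rfloor\le2+\left\lfloor\frac r2\right\rfloor.
$$

In both cases $\chi(F)\le4r+1+2\lfloor\frac r2\rfloor$. By \eqref{eqchi}, $\gamma(E)\ge\frac d2-\lfloor\frac r2\rfloor$, a contradiction. So the first inequality in \eqref{equp} is an equality. The last assertion of the theorem follows since $2\gamma_2'+4\ge3r+1$.
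\end{proof}

\section{General projections}\label{proj}

Let $\Gamma_n\subset\PP^n$ be the image of $C$ under projection from $r-n$ general points of $C$. For $n\ge2$ it is a non-degenerate curve of degree $3r-3+n$.

\begin{prop}\label{propproj}
Fix $m\ge2$. If $r$ is large enough in terms of $m$, then $\Gamma_m$ lies on no quadric.
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $r\ra\infty$. In this proof varieties are irreducible, and ``bounded'' means bounded along the sequence. Let $e$ be the least integer such that, for some fixed $n_0>e$ and some subsequence, $\Gamma_{n_0}$ lies on a variety $Y_{n_0}$ of dimension $e$ and bounded degree. We pass to this subsequence and let $\delta$ be a bound for the degree. Clearly $e\ge2$. By minimality, for each fixed $n\ge n_0$ we have:
\begin{itemize}
\item[$(*)$] closed subsets of $\PP^n$ of dimension $<e$ and bounded degree contain $\Gamma_n$ for only finitely many terms of the sequence.
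\end{itemize}
We shall use only finitely many values of $n$, and we discard finitely many terms whenever necessary.

First, $\Gamma_n$ lies on a variety $Y_n$ of dimension $e$ and bounded degree for each $n\ge n_0$. Indeed, assume this for $n$. Then every general point of $\Gamma_{n+1}$ is a vertex of a cone of dimension $e+1\le n$ and bounded degree containing $\Gamma_{n+1}$. These cones are not all equal, because $\Gamma_{n+1}$ spans $\PP^{n+1}$. Some component of the intersection of two of them contains $\Gamma_{n+1}$, and it has dimension $e$ by $(*)$.

Next let $n>n_0$. Then $Y_n$ is non-degenerate of codimension at least $2$. So a general point of $Y_n$ is a smooth point from which $Y_n$ projects birationally onto its image. The varieties $Y_n$ lie in a bounded family, so the points where this fails lie in proper closed subsets of bounded degree. By $(*)$, it holds at a general point of $\Gamma_n$. The image has degree $\deg Y_n-1$ and contains $\Gamma_{n-1}$, so it equals $Y_{n-1}$, again by $(*)$. Thus
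$$
n-e+1\le\deg Y_n\le\delta+n-n_0.
$$

Now fix $n\ge n_0$ with $n-e+1>4\delta+5$ and $n\ge(\delta+1)e+1$, and write $Y=Y_n$. A general curve section of $Y$ spans $\PP^{n-e+1}$. By Clifford's theorem and Riemann--Roch, its geometric genus $\pi$ is at most $\delta$. A theorem of Hartshorne \cite[Theorem 4.1]{h} says that a smooth curve of genus $\pi$ with self-intersection $>4\pi+5$ on a smooth surface is a section of a ruling. Applying this to a resolution, we see that a general surface section of $Y$ is covered by lines. As its degree exceeds $2$, exactly one line passes through its general point.

The union of the lines of $Y$ through a general point $y$ therefore meets a general $\PP^{n-e+2}$ through $y$ in exactly one line. So this union has a unique component of dimension $e-1$, which is a linear space. These linear spaces are the fibres of a rational map from $Y$ to a smooth curve $T$. This curve is birational to a general curve section of $Y$, so it has genus $\pi$. By boundedness and $(*)$, the map is defined at a general point of $\Gamma_n$. It induces a morphism $\phi:C\ra T$, which is not constant because $\Gamma_n$ is non-degenerate.

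Let $A$ be a base-point-free pencil of degree at most $\delta+1$ on $T$. The pull-back of a general member of $A$ is reduced, and its image in $\PP^n$ lies on at most $\delta+1$ linear spaces of dimension $e-1$. Hence
$$
h^0(H\otimes\phi^*A^*)\ge n+1-(\delta+1)e\ge2.
$$
Since also $h^0(\phi^*A)\ge2$, this contradicts \eqref{eqgon}.
\end{proof}

\section{Curves satisfying condition (S)}\label{petri}

In this section $C$ satisfies (S), and $r\ge200$ is so large that Proposition \ref{propproj} holds for $m=142$.

Put $N=r-2$ and let $B=p_1+\cdots+p_N$ be a general divisor. The space $W=V(-B)$ has dimension $3$ and generates $L=H(-B)$. So each $U_k=V(-B-p_k)$ has dimension $2$. Fix vectors in $V^*$ representing the $p_i$, and choose $x_i\in V$ with $x_i(p_j)=\delta_{ij}$. Condition (S) says that $I\cap W\cdot V=0$ in $S^2V$. Since $\dim I=\binom N2$, it follows that $I$ has a basis of the form
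\begin{equation}\label{eqf}
f_{ij}=f_{ji}=x_ix_j-\sum_{k=1}^Na^k_{ij}x_k-b_{ij}\qquad(i\ne j),
\end{equation}
with $a^k_{ij}\in W$ and $b_{ij}\in S^2W$. For $k\ne i,j$, comparing orders of vanishing at $p_k$ shows that $a^k_{ij}\in U_k$.

For a set of indices $J$, let $I_J$ be the span of the $f_{ij}$ with $i,j\in J$. For $n\notin J$, define $a^n:I_J\ra U_n$ by $f_{ij}\mapsto a^n_{ij}$. Let $I(p)\subset I$ be the space of quadrics singular at $p$. Then $I(p_n)$ is the kernel of $a^n$ on the span of all $f_{ij}$ with $i,j\ne n$. Proposition \ref{propproj} now gives
\begin{equation}\label{eqfree}
|J|\le140,\quad q\in I_J,\quad a^n(q)=0\ \mbox{ for all }n\notin J\quad\Longrightarrow\quad q=0.
\end{equation}

Because $B$ is general, the ranks of the linear maps built below from the $a^k_{ij}$ do not change when the indices are permuted. We refer to this as {\em symmetry}.

\begin{lem}\label{lemres}
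There are non-degenerate alternating forms on the spaces $U_i$ such that, for distinct $i,j,k,l,n$,
\begin{equation}\label{eqres}
\sum\Bigl(\langle a^i_{jl},a^i_{kn}\rangle+\langle a^i_{jn},a^i_{kl}\rangle\Bigr)=0,
\end{equation}
the sum being over the three cyclic permutations of $(i,j,k)$.
\end{lem}

\begin{proof}
Fix isomorphisms $\bigwedge^3W\simeq\CC$ and $H^2\simeq K$. We may assume that $(i,j,k)=(1,2,3)$. Let $s=w+\sum_{l>3}s_lx_l$, with $w\in W$ and all $s_l\in\CC$ non-zero. Let $\epsilon:W\otimes\cO_C\ra H$ be the evaluation map; its divisor of zeros is $B$. For $j=1,2,3$, consider the section
$$
y_j=w\otimes x_j+\sum_{l>3}s_l\Bigl(\sum_ka^k_{jl}\otimes x_k+b_{jl}\Bigr)
$$
of $W\otimes H$, where $b_{jl}$ is viewed in $W\otimes W$. By \eqref{eqf}, $\epsilon(y_j)=sx_j$. For $i\le3$ with $i\ne j$, we have $y_j(p_i)=\sum_{l>3}s_la^i_{jl}$.

The quotient $\omega=(y_1\wedge y_2\wedge y_3)/s$ is a rational section of $\bigwedge^3W\otimes H^2\simeq K$. Its contraction with $\epsilon$ is
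$$
x_1\,y_2\wedge y_3+x_2\,y_3\wedge y_1+x_3\,y_1\wedge y_2,
$$
which is regular. So $\omega$ has at most simple poles. They lie at common zeros of $\epsilon$ and $s$, that is, at $p_1,p_2,p_3$. Evaluating the contraction at $p_1$ gives
$$
(\operatorname{Res}_{p_1}\omega)\,\eta_1=y_2(p_1)\wedge y_3(p_1).
$$
Here $\eta_i$ is the generator of $\bigwedge^2U_i$ obtained by contracting the generator of $\bigwedge^3W$ with the derivative of $\epsilon$ at $p_i$. It does not depend on $s$ or on the chosen triple of indices.

Define the form on $U_i$ by $u\wedge u'=\langle u,u'\rangle\eta_i$. By the residue theorem, the cyclic sum of $\langle y_2(p_1),y_3(p_1)\rangle$ is zero. The coefficient of $s_ls_n$ in this identity is \eqref{eqres}.
\end{proof}

\begin{lem}\label{lemspan}
For $i\ne j$, the vectors $(a^i_{kl},a^j_{kl})$ with $k,l\notin\{i,j\}$ do not span $U_i\oplus U_j$.
\end{lem}

\begin{proof}
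Suppose that they do. Then four of them suffice. By symmetry, they still span when $k,l$ are restricted to any set of eight indices other than $i,j$.

Choose disjoint sets of indices $J,J'$ with $|J|=140$ and $|J'|=8$, and let $R$ be the set of remaining indices. Let $\Phi$ be the space of functions on $R$ spanned by the coordinates of the maps $n\mapsto a^u_{vn}$, where $u,v\in J\cup J'$ are distinct and at least one lies in $J'$. Then
$$
\dim\Phi\le4(8\cdot140+28)=4592.
$$

For $i,j\in J$ and $k,l\in J'$, the identity \eqref{eqres} shows that the function
$$
n\mapsto\langle a^i_{jn},a^i_{kl}\rangle-\langle a^j_{in},a^j_{kl}\rangle
$$
lies in $\Phi$. By the spanning assumption, the coordinates of $n\mapsto a^u_{vn}$ therefore lie in $\Phi$ for {\em all} distinct $u,v\in J\cup J'$.

Next take distinct $i,j,k,l\in J\cup J'$, and consider the three functions
$$
\langle a^n_{ij},a^n_{kl}\rangle,\qquad\langle a^n_{ik},a^n_{jl}\rangle,\qquad\langle a^n_{il},a^n_{jk}\rangle
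$$
of $n\in R$. Apply \eqref{eqres} to the indices $i,j,k,l,n$, taking in turn $(n,i,j)$, $(n,i,k)$ and $(n,i,l)$ as the triple to be permuted. This shows that the sum of any two of the three functions lies in $\Phi$. Hence each of them does.

It follows that the bilinear forms
$$
\omega_n(q,q')=\langle a^n(q),a^n(q')\rangle\qquad(n\in R)
$$
on $I_J\times I_{J'}$ span a space of dimension at most $4592$. Let $R_0\subset R$ index a basis of this space. Since $\dim I_J=9730>2(4592+8)$, there is a non-zero $q\in I_J$ with $a^n(q)=0$ for all $n\in R_0\cup J'$. Then $\omega_n(q,I_{J'})=0$ for every $n\in R$. As $a^n(I_{J'})=U_n$, we get $a^n(q)=0$ for every $n\notin J$. This contradicts \eqref{eqfree}.
\end{proof}

\begin{lem}\label{lemhyp}
There is a subspace $I'\subset I$ of codimension at most $1$ which contains $I(p)$ for general $p\in C$, and which contains $I(p_N)$ with codimension $r-2$.
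\end{lem}

\begin{proof}
Let $U_n'\subset U_n$ be the span of the $a^n_{ij}$ with $i,j\ne n$. Its dimension is independent of $n$, and is positive by \eqref{eqfree}. The codimension of $I(p_n)$ in $I$ is $N-1+\dim U_n'$. So if $\dim U_n'=1$, we can take $I'=I$.

Suppose that $U_n'=U_n$, and let $J=\{1,2,3,4\}$. By symmetry, $a^n:I_J\ra U_n$ is surjective for all $n>4$. So the $U_n^*$ are $2$-dimensional subspaces of the $6$-dimensional space $I_J^*$. They span it by \eqref{eqfree}, and hence are pairwise distinct by symmetry. By Lemma \ref{lemspan}, for distinct $i,j>4$ there is a non-zero pair $(\chi,\chi')\in U_i^*\oplus U_j^*$ with
\begin{equation}\label{eqpair}
\chi(a^i_{kl})=\chi'(a^j_{kl})\quad\mbox{for all }k,l\notin\{i,j\}.
\end{equation}
In particular any two of the subspaces $U_n^*$ meet non-trivially. As they do not lie in a space of dimension $3$, they all contain one non-zero vector. Let $\chi_n\in U_n^*$ correspond to this vector.

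The pair in \eqref{eqpair} is a multiple of $(\chi_i,\chi_j)$. We can therefore define a non-zero linear form $\tau$ on $I$ by
$$
\tau(f_{kl})=\chi_n(a^n_{kl})\quad\mbox{for any }n\notin J\cup\{k,l\}.
$$
Put $I'=\ker\tau$. For every $n>4$, this space contains $I(p_n)$ with codimension $r-2$.

Finally, the sum of the spaces $I(p)$ over $t$ general points $p$ grows strictly with $t$ until it contains $I(p)$ for all general $p$. For $t=2$ it has codimension at most $5$ in $I$, by the description of $I(p_n)$ above. So seven general points are enough, and we may take them to be $p_5,\ldots,p_{11}$.
\end{proof}

The next lemma provides the analogue of Petri's syzygies.

\begin{lem}\label{lemsyz}
If $q\in I(p_N)$, then $x_Nq\in V(-p_N)\cdot I$ in $S^3V$.
\end{lem}

\begin{proof}
We show first that no non-zero cubic in $S^2W\cdot V$ vanishes on $C$. Let $M$ be the kernel of $W\otimes\cO_C\ra L$, so that $M^*\simeq M\otimes L$. We have $\dim W\cdot V=3r=h^0(H\otimes L)$. By (S), the map $W\otimes V\ra H^0(H\otimes L)$ is thus surjective, with kernel $H^0(M\otimes H)=\bigwedge^2W$. Serre duality gives
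$$
h^1(M\otimes H\otimes L)=h^0(M\otimes H)=3.
$$
Since $h^1(H\otimes L)=1$ and $h^1(H\otimes L^2)=0$, the cohomology sequence shows that $W\otimes H^0(H\otimes L)\ra H^0(H\otimes L^2)$ is surjective. So $S^2W\cdot V$ maps onto $H^0(H\otimes L^2)$. Both spaces have dimension $6r-2$, which proves the assertion.

For distinct $i,j,k$, put
$$
\sigma_{ijk}=x_jf_{ik}-x_kf_{ij},\qquad e_{ijk}=(a^k_{ij},-a^j_{ik})\in U_k'\oplus U_j'\subset\bigoplus_nU_n',
$$
with $U_n'$ as in the previous proof. By \eqref{eqf},
$$
\sigma_{ijk}\equiv a^k_{ij}x_k^2-a^j_{ik}x_j^2\pmod{W\cdot I+S^2W\cdot V}.
$$
By the first paragraph, if a linear combination of the $e_{ijk}$ is zero, then the same combination of the $\sigma_{ijk}$ lies in $W\cdot I$.

Write $q=\sum_{i<j<N}c_{ij}f_{ij}$. Then
$$
x_Nq+\sum c_{ij}\sigma_{ijN}\in V(-p_N)\cdot I.
$$
So it suffices to show that $e=\sum c_{ij}e_{ijN}$ is a combination of the $e_{ijk}$ with $i,j,k<N$. Note that the $N$-th component of $e$ is $a^N(q)=0$.

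For a set of indices $J$, let $\Xi_J\subset\bigoplus_{n\in J}(U_n')^*$ be the annihilator of the $e_{ijk}$ with $i,j,k\in J$. By duality, it is enough to prove that every element of $\Xi_{\{1,\ldots,N-1\}}$ extends to an element of $\Xi_{\{1,\ldots,N\}}$.

By symmetry, $U_k'$ is spanned by the $a^k_{ij}$ with $i,j$ in any set of four indices other than $k$. Hence the restriction $\Xi_{J'}\ra\Xi_J$ is injective whenever $J\subset J'$ and $|J|\ge4$. The dimension of $\Xi_J$ depends only on $|J|$, and is at most $8$ when $|J|=4$. So there is an integer $t$, with $4\le t\le28$, such that this dimension is the same for $|J|=t$ and for $|J|=t+3$.

Take $J=\{1,\ldots,t\}$. An element of $\Xi_J$ extends uniquely to each set $J\cup\{i,j,k\}$, and these extensions are compatible by uniqueness. Every defining equation involves only three indices, so together they give an element of $\Xi_{\{1,\ldots,N\}}$. Thus both restriction maps
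$$
\Xi_{\{1,\ldots,N\}}\ra\Xi_{\{1,\ldots,N-1\}}\ra\Xi_J
$$
are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\sum v_\alpha q_\alpha=0$ in $S^3V$, where the $v_\alpha$ form a basis of $V$ and $q_\alpha\in I$. Differentiating at $p\in C$ gives $\sum v_\alpha(p)q_\alpha\in I(p)$. For general $p$ this quadric lies in the space $I'$ of Lemma \ref{lemhyp}. Since $C$ spans $\PP^r$, every $q_\alpha$ lies in $I'$. Lemma \ref{lemsyz} therefore yields
$$
x_N\cdot I(p_N)\subset V(-p_N)\cdot I'.
$$
By Nakayama's lemma, the ideal generated by $I'$ in the local ring of $\PP^r$ at $p_N$ is generated by a complement of $I(p_N)$ in $I'$. A basis of this complement consists of $r-2$ quadrics with independent differentials at $p_N$. So the base scheme of $I'$ is a smooth surface near $p_N$. Its component $Y$ through $p_N$ is an irreducible surface containing $C$.

Let $\Sigma$ be the section of $Y$ by a general $\PP^N\subset\PP^r$. It consists of $\deg Y$ points in uniform position. Since $Y$ imposes at most $4r-1$ conditions on quadrics, $\Sigma$ imposes at most
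$$
(4r-1)-(r+1)-r=2N+2.
$$
By Castelnuovo's lemma and its extension by Eisenbud and Harris \cite[Chapter III]{eh}, a set of at least $2N+5$ points in uniform position in $\PP^N$ which imposes at most $2N+2$ conditions on quadrics lies on a rational or elliptic normal curve. This curve lies on every quadric through the points. But the points of $\Sigma$ are isolated in the base locus of $I'$ in $\PP^N$, because $Y$ is a component of the base locus in $\PP^r$. Hence $\deg Y\le2N+4=2r$.

This proves (1), and the rest follows from Proposition \ref{propsurf}.
\end{proof}

\begin{rem}\label{remS}
Here are two situations in which (S) holds, for any $r\ge4$.

(a) The pencils of degree $2r$ on $C$ are cut out by the hyperplanes through $(2r-3)$-secant $(r-2)$-planes \cite{elms}. Suppose that one such plane $\Pi$ meets $C$ in $2r-3$ points which are in linearly general position in $\Pi$. Let $q\in I$ contain the span of $r-2$ of them. Then $q|_\Pi$ is a product of two linear forms, one of which vanishes at the other $r-1$ points. So $q$ contains $\Pi$ and has rank $\le4$. By Lemma \ref{lemrank}, $q=0$.

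(b) Let $C\subset X$ be an ELMS curve. Since $4r-3>2\deg X$, the same quadrics contain $C$ and $X$. A general hyperplane section $D$ of $X$ is a canonical curve. By the base-point-free pencil trick, the span of $r-2$ general points of $D$ lies on no quadric of $\PP^{r-1}$ containing $D$, and hence on no quadric containing $X$. As $\dim|C|=4r-2$, any $r-2$ general points of a general member of $|C|$ are general points of $X$. So the general member of $|C|$ satisfies (S).

We do not know a curve of Clifford dimension $r$ and genus $4r-2$ for which (S) fails.
\end{rem}

\end{document}
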